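\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathbb I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{Pfaffian zeros for non-centred real, Hermitian and quaternion Kac series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Forrester showed that the zeros of $\det\sum_pA_p\zeta^p$ form a Pfaffian point process when the $A_p$ are independent standard real Gaussian matrices. We prove that this remains true when the coefficients have an arbitrary common mean matrix, and when they are Hermitian or quaternion instead of real. In the Hermitian case an alternating scalar mean may be added as well. The kernel is explicit and gives the real, complex and mixed correlations. For scalar coefficients the result is optimal: the zeros are Pfaffian if and only if the sequence of means has period two.
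\end{abstract}

\section{Introduction}
The exact results on zeros of Gaussian power series are closely tied to non-Hermitian random matrices. Peres and Vir\'ag \cite{PV} found that the series with independent standard complex Gaussian coefficients has determinantal zeros. Krishnapur \cite{Kr} extended this to the solutions of
\begin{equation}\label{series}
\det\Big(\sum_{p=0}^\infty A_p\zeta^p\Big)=0,\qquad|\zeta|<1,
\end{equation}
with $L\times L$ complex Gaussian $A_p$, by realizing them as limits of eigenvalues of truncated unitary matrices. Using the truncated orthogonal matrices of \cite{KSZ}, Forrester \cite{Fo} showed that for standard real Gaussian $A_p$ the solutions form a Pfaffian point process. The case $L=1$ is the limiting Kac polynomial, whose purely real and purely complex correlations were also derived directly by Matsumoto and Shirai \cite{MS}. The corresponding quaternion truncations are studied in \cite{KL}. All of this concerns centred coefficients. For non-zero mean, the work known to us treats the density and the number of real zeros \cite{AF,DPSZ,DNO}.

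Our aim is to show that the Pfaffian structure requires neither centred coefficients nor real entries. Let $\cV$ be the real vector space of matrices $X\in\mathbb C^{L\times L}$ with $X^\sharp=X$, where
\[
\text{(R)}\ \ X^\sharp=\bar X,\qquad\text{(H)}\ \ X^\sharp=X^\dagger,\qquad\text{or}\qquad\text{(Q)}\ \ X^\sharp=\Sigma\bar X\Sigma^{-1}.
\]
In case (Q), $L$ is even and $\Sigma=\Id_{L/2}\otimes\big[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big]$. Let $G_0,G_1,\dots$ be independent with density proportional to $e^{-\Tr X^\dagger X/2}$ on $\cV$. They are thus real Ginibre, GUE or quaternion Ginibre matrices. We take
\begin{equation}\label{Ap}
A_p=M+(-1)^p\nu\,\Id+G_p,\qquad M\in\cV,\quad\nu\in\mathbb R,\quad\nu=0\text{ in cases (R), (Q)}.
\end{equation}
The non-real zeros come in conjugate pairs, and we keep those in the upper half disc.

\begin{theorem}\label{main}
For every $L$ and all coefficients \eqref{Ap}, the real and complex solutions of \eqref{series} jointly form a Pfaffian point process, with the kernel specified in Section \ref{spec}.
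\end{theorem}

The result of \cite{Fo} is case (R) with $M=0$. Case (H) with $L=1$ is the limiting Kac polynomial with means $\mu+(-1)^p\nu$, and here the class of means cannot be enlarged.

\begin{theorem}\label{conv}
Let $a_p$ be independent real Gaussians of variance one, with means $m_p$ such that $\sum m_p\zeta^p$ converges for $|\zeta|<1$. The zeros of $\sum a_p\zeta^p$ form a Pfaffian point process if and only if $m_{p+2}=m_p$ for all $p$. If this condition fails, the three point function is not of Pfaffian form on any non-empty open subset of the upper half disc, whatever the kernel.
\end{theorem}

The proofs use no finite eigenvalue ensemble. In Section 2 we show that conditioning on a non-real zero multiplies the determinant by a Blaschke factor. For centred scalar series this is the key observation of \cite{PV,MS}. In Section 3 we prove a Pfaffian identity for averaged ratios of values of the determinant, and deduce Theorem \ref{main}. Identities of this type for characteristic polynomials, and their use in finding correlations, are known from \cite{BS,KG}. Here the conditioning gives a $\bar\partial$ equation, and uniqueness at the boundary of the disc reduces ratios to products. The real zeros are then read off from a jump across the real axis. Theorem \ref{conv} is proved in Section 4. The conclusion, Section 5, gives the scalar kernel in closed form and states what remains open.

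\section{Preliminary results}
\subsection{Passage to the half plane}
The variable $z=x+iy=\frac{1+\zeta}{2(1-\zeta)}$ ranges over $\Omega=\{x>0\}$. The interval $(-1,1)$ becomes $(0,\infty)$ and the two half discs become $\Omega_\pm=\{x>0,\ \pm y>0\}$. Put
\[
F(z)=(1-\zeta)\sum_{p\ge0}A_p\zeta^p,\qquad\Phi(z)=\det F(z),\qquad b(z,w)=\frac{z-w}{z+w}.
\]
If $z,w$ correspond to $\zeta,\eta$, then $(1-\zeta)(1-\eta)/(1-\zeta\eta)=1/(z+w)$. So with $\mathcal B$ a standard Brownian motion in $\cV$,
\begin{equation}\label{lap}
F(z)\overset{\rm d}=m(z)+\int_0^\infty e^{-zt}\,d\mathcal B_t,\qquad m(z)=M+\frac{\nu}{2z}\Id .
\end{equation}
We have $F(\bar z)=F(z)^\sharp$ and $\Phi(\bar z)=\overline{\Phi(z)}$. Sums over $\lambda$ will always run over zeros of $\Phi$. We call sets or points \emph{separated} if they remain disjoint after each is joined with its complex conjugate.

\begin{lemma}\label{bounds}
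\emph{(a)} For non-real $z_j=x_j+iy_j$ in separated compact subsets of $\Omega$,
\[
\E|\Phi(z_1)\cdots\Phi(z_k)|^{-3/2}\le C\prod_j|y_j|^{-L^2}.
\]
\emph{(b)} With $z_2,\dots,z_k$ fixed, the left side tends to $0$ as $x_1\to0$, locally uniformly in $y_1\ne0$.

\noindent
\emph{(c)} The number of zeros in a compact set has all moments. Almost surely the zeros are simple, and in case (Q) none is real.
\end{lemma}

\begin{proof}
Write $F(z_j)=X_j+iy_jY_j$ with $X_j,Y_j\in\cV$. The functions $e^{-x_jt}\cos y_jt$ and $e^{-x_jt}y_j^{-1}\sin y_jt$ are linearly independent, also in the limit $y_j=0$. By \eqref{lap} and compactness, the Gaussian vector $(X_j,Y_j)_j$ has bounded mean, and covariance bounded above and below. The joint density of the $F(z_j)$ on $(\mathbb C^{L\times L})^k$ is therefore at most $C\prod_j|y_j|^{-L^2}e^{-c\|F_j\|^2}$. For a complex Ginibre matrix, $|\det|^2$ is a product of independent gamma variables of shapes $1,\dots,L$, so $|\det|^{-3/2}$ is integrable. This proves (a).

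As $x_1\to0$, the matrix $\sqrt{2x_1}F(z_1)$ tends in law to a complex Ginibre matrix independent of the other $F(z_j)$. The same argument gives the bound $O(x_1^{3L/4})$, proving (b).

The moments in (c) follow from Jensen's formula and (a). At a multiple zero, $(F(z),F'(z))$ lies on the variety $\det X=\Tr(Y\operatorname{adj}X)=0$, of complex codimension two. For non-real $z$ the pair is a non-degenerate Gaussian vector in $(\mathbb C^{L\times L})^2$, where the variety has real codimension four. For real $z$ it is non-degenerate in $\cV^2$, where the codimension is at least two. In both cases this exceeds the number of real parameters, so the variety is almost surely missed (Bulinskaya's lemma \cite[Prop.~6.11]{AW}, applied to local equations of its strata). In case (Q), $\det\ge0$ on $\cV$, so a real zero would be multiple.
\end{proof}

\subsection{Conditioning on a zero}
Let $dv$ and $du$ be the uniform probability measures on the unit spheres of $\mathbb C^L$ and $\mathbb R^L$, and define
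\begin{gather*}
h(t)=\frac{t^{L-1}}{(L-1)!}\int e^{-t|Mv|^2}dv,\qquad
\gamma(x)=\frac{x^{L/2-1}}{2\Gamma(L/2)}\int e^{-x|Mu|^2}du,\\
W(z,s)=\frac{h(z+s)}{2\pi\sqrt z\sqrt s}\exp\Big(-\frac{\nu^2}{4z}-\frac{\nu^2}{4s}\Big),
\end{gather*}
with principal square roots. For non-real $z$ let $p(z,v)$ be the density of $F(z)v\in\mathbb C^L$ at the origin, and put
\[
p(z)=\frac{\pi^{L-1}}{(L-1)!}\int p(z,v)\,dv,\qquad\beta_z(w)=b(z,w)\,b(\bar z,w).
\]

\begin{lemma}\label{palm}
For any measurable $\Psi\ge0$,
\begin{equation}\label{KRc}
\E\sum_{\lambda\notin\mathbb R}\Psi(\lambda,\Phi)=\int_{\Omega}p(z)\,\E\big[|\beta_z'(z)\Phi(z)|^2\,\Psi(z,\beta_z\Phi)\big]\,d^2z .
\end{equation}
In case (R) we also have
\begin{equation}\label{KRr}
\E\sum_{\lambda\in\mathbb R}\Psi(\lambda,\Phi)=\int_0^\infty\gamma(x)\,\E\big[|\Phi(x)|\,\Psi(x,b(\cdot,x)\Phi)\big]\,dx .
\end{equation}
\end{lemma}

\begin{proof}
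Fix a non-real $z$ and a unit vector $v$. We first show that, given $F(z)v=0$, the function $\Phi$ has the unconditional law of $\beta_z\Phi$. By \eqref{lap}, $F-m$ is the standard Gaussian element associated with the real Hilbert space $\cH$ of matrix Hardy functions $k$ on $\Omega$ satisfying $k(\bar w)=k(w)^\sharp$, with $\|k\|^2=\frac1{2\pi}\int\Tr k(it)^\dagger k(it)\,dt$. We construct an isometry $T$ of $\cH$ onto $\cH_0=\{k:k(z)v=0\}$ from Blaschke--Potapov factors.

In case (H) put
\[
B(w)=\Id+\Big(\frac{w-z}{w+\bar z}-1\Big)vv^\dagger,\qquad(Tk)(w)=B(\bar w)^\dagger k(w)B(w).
\]
In a basis with $v=e_1$, the map $T$ multiplies the first column by $(w-z)/(w+\bar z)$ and the first row by $(w-\bar z)/(w+z)$. Membership of $\cH_0$ means that the first column vanishes at $z$, and hence the first row at $\bar z$. So $T$ is as required.

In cases (R) and (Q) let $v'=\bar v$ and $v'=\Sigma\bar v$ respectively, so that $k(z)v=0$ implies $k(\bar z)v'=0$. Put $V=[v,v']$ and $\Lambda=\operatorname{diag}(z,\bar z)$. Let $P>0$ be the Gram matrix of $e^{-zt}v$ and $e^{-\bar zt}v'$ in $L^2(0,\infty)$, so that $\bar\Lambda P+P\Lambda=V^\dagger V$. Set
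\[
B(w)=\Id-VP^{-1}(w+\bar\Lambda)^{-1}V^\dagger,\qquad Tk=kB.
\]
The equation for $P$ gives $B(z)v=0$, $\det B=\beta_z$ and
\[
B(w)^{-1}=B(-\bar w)^\dagger=\Id+V(w-\Lambda)^{-1}P^{-1}V^\dagger.
\]
Thus $B$ is unitary on the imaginary axis, and $kB^{-1}$ has no poles for $k\in\cH_0$. Also $B(\bar w)=B(w)^\sharp$, because the conjugation only interchanges $(z,v)$ and $(\bar z,v')$, up to a sign. Again $T$ is as required.

In all three cases $T$ acts pointwise, is unitary on $L^2(i\mathbb R)$, and multiplies determinants by $\beta_z$. The rational functions $Tm-m$ and $m-T^{-1}m$ vanish at infinity. Neither has a pole at $0$, since in case (H) we have $T^{\pm1}\Id-\Id=(\beta_z^{\pm1}-1)vv^\dagger$ and $\beta_z(0)=1$. The first has poles only at $-z,-\bar z$, so it belongs to $\cH$. The second has poles only at $z,\bar z$, so it is orthogonal to $\cH$. Applying $T$ shows that $Tm-m\perp\cH_0$. As $(Tm)(z)v=0$, the conditional mean of $F$ is $Tm$. The conditional fluctuation is the standard Gaussian element of $\cH_0=T\cH$. So the conditional law of $F$ is that of $TF$, proving the claim.

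Now use the Kac--Rice formula \cite[Thms.~6.2 and 6.4]{AW}. For a smooth Gaussian map $Z$ between spaces of equal dimension, with non-degenerate marginals and almost surely non-degenerate zeros, it states that the expected sum of a weight $\Psi$ over the zeros is
\[
\int p_{Z(t)}(0)\,\E\big[|\det Z'(t)|\,\Psi\mid Z(t)=0\big]\,dt .
\]
Being an identity of measures, it extends from bounded continuous weights to measurable ones. Take $Z(z,\xi)=F(z)(1,\xi)^T$ with $\xi\in\mathbb C^{L-1}$. At a zero the real Jacobian is $|\Phi'(z)|^2$. Normalizing the vector $(1,\xi)$ produces the measure $(1+|\xi|^2)^{-L}d\xi$, which is uniform on projective space with mass $\pi^{L-1}/(L-1)!$. The same formula in the other charts shows that null vectors outside this chart almost surely do not occur. This proves \eqref{KRc}.

For \eqref{KRr}, repeat the argument with a real unit vector $u$ and $B=\Id+(b(w,x)-1)uu^T$. The Jacobian is $|\Phi'(x)|$, which becomes $|\Phi(x)|/2x$ after conditioning. The density of $F(x)u$ at $0$ is $(x/\pi)^{L/2}e^{-x|Mu|^2}$, and real projective space has mass $\pi^{L/2}/\Gamma(L/2)$.
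\end{proof}

The combination that will occur is
\[
\kappa(z):=\frac{p(z)\overline{\beta_z'(z)}}{2z}=-\frac{iy\,p(z)}{4x|z|^2}.
\]
In case (R) the rows of $[F(z)v,\overline{F(z)v}]$ are independent with covariance $P$, and this matrix has mean $MV$. In case (Q) the components of $F(z)v$ are independent circular complex Gaussians of variance $1/2x$, shifted by $Mv$. The same holds in case (H), with $v=e_1$, for all components but the first, whose density at $0$ is $\frac{2x|z|}{\pi|y|}\exp(-2xM_{11}^2-\nu^2x/2|z|^2)$. Hence
\begin{equation}\label{kappa}
\kappa(z)=\begin{cases}
\displaystyle\frac{-iy}{4\pi(L-1)!\,x|z|^2}\int(\det P)^{-L/2}e^{-\frac12\Tr MVP^{-1}V^\dagger M^\dagger}dv,&\text{(R)}\\[3mm]
-i\sgn(y)\,W(z,\bar z),&\text{(H)}\\[1mm]
-iy\,h(2x)/(2\pi|z|^2).&\text{(Q)}
\end{cases}
\end{equation}
This function is bounded on compact subsets of $\Omega$. Only case (R) needs comment. There $\det P=1/4x^2-|v^Tv|^2/4|z|^2\ge c(y^2+r^2)$, where $r$ is the projective distance from $v$ to the real vectors. These have codimension $L-1$, so the integral is $O(1/|y|)$.

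\section{Pfaffian correlations for the zeros}
\subsection{Specification of the correlations}\label{spec}
The basic entry of the kernel is the rational function
\[
D(z,w)=b(z,w)\,\E[\Phi(z)\Phi(w)].
\]
Let $\phi(t)$ be $\det(t+M^\dagger M)$ in case (R), $\det(t+M^\dagger M)^{1/2}$ in case (Q), and $e^{-i\nu t}\det(M+it)$ in case (H). We will show that $D(z,w)$ equals
\begin{equation}\label{D}
\begin{cases}
\displaystyle(z-w)\int_0^\infty\phi(t)e^{-(z+w)t}dt,&\text{(R)}\\[3mm]
\displaystyle\frac{\sqrt z\sqrt w}{2\pi}\,e^{\frac{\nu^2}{4z}+\frac{\nu^2}{4w}}\iint_{\mathbb R^2}\frac{t-s}{t+s}\,\phi(s)\phi(t)\big(e^{-zs^2-wt^2}-e^{-ws^2-zt^2}\big)ds\,dt,&\text{(H)}\\[3mm]
\displaystyle zw\int_0^\infty\!\!\int_0^\infty\sgn(t-s)\phi(s)\phi(t)e^{-zs-wt}ds\,dt.&\text{(Q)}
\end{cases}
\end{equation}

To each point of $\Omega$ we attach a linear functional on rational functions $g$. For non-real $z$ it is $\cJ_zg=\kappa(z)g(\bar z)$. For real $x$ it is
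\begin{equation}\label{J}
\cJ_xg=\begin{cases}
\displaystyle2\gamma(x)\int_0^x\gamma(s)g(s)\,ds,&\text{(R)}\\[3mm]
\displaystyle\frac12\Big(\int_{C_+}+\int_{C_-}\Big)W(x,s)g(s)\,ds,&\text{(H)}\\[2mm]
0.&\text{(Q)}
\end{cases}
\end{equation}
The path $C_\pm$ runs from $-\delta$ to $\delta$ along the upper or lower semicircle, and then along the real axis to $x$. The sum of the two integrals does not depend on the small number $\delta>0$, since $\sqrt s$ takes opposite values on the two sides of the negative axis. Now set
\begin{equation}\label{SI}
S(z,w)=\cJ_wD(z,\cdot),\qquad I(z,w)=\cJ_zS(\cdot,w).
\end{equation}
We will see that $S(\cdot,w)$ is rational. If one argument is non-real, then $I(z,w)=-I(w,z)$ automatically. If both are real, we use \eqref{SI} for $z<w$ and extend $I$ by antisymmetry.

Let $\sigma$ be length on $(0,\infty)$ plus area on $\Omega$. The precise content of Theorem \ref{main} is that the zeros of $\Phi$ in $(0,\infty)\cup\Omega_+$ have, with respect to $\sigma$, the correlation functions
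\begin{equation}\label{rho}
\rho_{(k)}(z_1,\dots,z_k)=\Pf\begin{bmatrix}D(z_i,z_j)&S(z_i,z_j)\\-S(z_j,z_i)&I(z_i,z_j)\end{bmatrix}_{i,j=1,\dots,k}.
\end{equation}

We derive this from the averages
\[
\cR(z_1^{\epsilon_1},\dots,z_N^{\epsilon_N})=\prod_{i<j}b(z_i,z_j)^{\epsilon_i\epsilon_j}\ \E\prod_{j=1}^N\Phi(z_j)^{\epsilon_j},\qquad\epsilon_j=\pm1 .
\]
On the left the superscripts are labels. The points are separated, and those labelled $-$ are non-real. By Lemma \ref{bounds}(a) and H\"older's inequality, $\cR$ is finite and continuous. It is antisymmetric in its labelled arguments.

\begin{theorem}\label{ratio}
For $N$ even and all choices of the labels,
\begin{equation}\label{wick}
\cR(z_1^{\epsilon_1},\dots,z_N^{\epsilon_N})=\Pf\big[\cR(z_i^{\epsilon_i},z_j^{\epsilon_j})\big]_{1\le i<j\le N}.
\end{equation}
\end{theorem}

\subsection{Averages of products}
We first prove \eqref{D}, and \eqref{wick} with all labels $+$. The method is the usual Grassmann duality for characteristic polynomials (see e.g.\ \cite{APS}). In case (H) it leads to the Kontsevich matrix integral, whose Pfaffian evaluation is due to Borot and Wulkenhaar \cite{BW}.

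By analyticity we may take $z_j>0$. Put $Z=\operatorname{diag}(z_j)$. By the invariance of the Gaussian ensembles we may take $M=\operatorname{diag}(\mu_a)$ real, with $\mu_{2a-1}=\mu_{2a}$ in case (Q). In case (R) this may change the sign of $\Phi$, which is harmless as $N$ is even.

Write $\prod_j\Phi(z_j)$ as the Grassmann integral of $\exp\sum_j\bar\psi_j^TF(z_j)\psi_j$. In cases (R), (H), (Q), the moment $\E\,G_{ab}G_{cd}$ equals $\delta_{ac}\delta_{bd}$, $\delta_{ad}\delta_{bc}$, $\Sigma_{ac}\Sigma_{bd}$ respectively. Averaging replaces $F$ by $m$, and adds to the exponent
\[
-\frac12\sum_{i,j}\frac{(\bar\psi_i^T\bar\psi_j)(\psi_i^T\psi_j)}{z_i+z_j},\quad
-\frac12\sum_{i,j}\frac{(\bar\psi_i^T\psi_j)(\bar\psi_j^T\psi_i)}{z_i+z_j},\quad
-\frac12\sum_{i,j}\frac{(\bar\psi_i^T\Sigma\bar\psi_j)(\psi_i^T\Sigma\psi_j)}{z_i+z_j}.
\]
Let $Y$ be an $N\times N$ matrix, respectively complex antisymmetric, Hermitian or complex symmetric, with probability density
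\[
c\prod_{i<j}(z_i+z_j)\prod_jz_j^{\theta}\;e^{-\Tr ZYY^\dagger},\qquad\theta=0,\ \tfrac12,\ 1.
\]
The first quartic term results from averaging the exponential of $\frac12\sum(Y_{ij}\bar\psi_i^T\bar\psi_j-\bar Y_{ij}\psi_i^T\psi_j)$, and the third from the same expression with $\Sigma$ inserted. The second results from $i\sum Y_{jl}\bar\psi_j^T\psi_l$.

In cases (R) and (Q) the remaining Grassmann integral is invariant under $Y\mapsto UYU^T$ for unitary $U$. With $Y$ in normal form it splits into four-variable integrals, each equal to $\mu_a^2+t$ for an eigenvalue $t$ of $YY^\dagger$. The result is $\prod_j\phi(t_j)$, taken over the $N/2$ double eigenvalues in case (R) and over the $N$ eigenvalues in case (Q).

In case (H) the Grassmann integral is $\prod_a\det(\mu_a+\frac\nu2Z^{-1}+iY)$. The contour shift $Y\mapsto Y+\frac{i\nu}2Z^{-1}$ removes $Z^{-1}$ from the determinants and multiplies the density by $\exp(-i\nu\Tr Y+\frac{\nu^2}4\Tr Z^{-1})$. We are left with the average of $\prod_je^{\nu^2/4z_j}\phi(t_j)$, where the $t_j$ are the eigenvalues of $Y$.

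With $\Delta$ the Vandermonde product, the Jacobians to the variables $t$ are $\Delta(t)^4$, $\Delta(t)^2$ and $|\Delta(t)|$. By the Harish-Chandra--Itzykson--Zuber formula \cite{IZ}, the Haar average of $e^{-\Tr ZU\operatorname{diag}(a)U^\dagger}$ is a constant times $\det[e^{-z_ia_j}]/(\Delta(z)\Delta(a))$. Using its confluent form in case (R), we find that $\cR(z_1^+,\dots,z_N^+)$ is a constant times the integral against $\prod\phi(t_j)dt_j$ of, respectively,
\begin{gather*}
\det\big[e^{-z_it_j},\ z_ie^{-z_it_j}\big],\qquad
\prod_{i<j}\frac{t_j-t_i}{t_j+t_i}\,\det\big[\sqrt{z_i}\,e^{\nu^2/4z_i-z_it_j^2}\big],\\
\prod_{i<j}\sgn(t_j-t_i)\,\det\big[z_ie^{-z_it_j}\big].
\end{gather*}
Each product over $i<j$ is the Pfaffian of its factors, the first by Schur's identity $\prod_{i<j}b(t_i,t_j)=\Pf[b(t_i,t_j)]$. Following de Bruijn \cite{dB}, expand these Pfaffians, and then expand the determinants in $2\times2$ minors along the paired columns. In case (H) each minor cancels the pole of its factor, so every term is integrable. We obtain $c_N$ times the Pfaffian of the functions \eqref{D}, with $c_N$ independent of $\phi$ and $\nu$.

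To find $c_N$ take $\phi=1$ and $\nu=0$. The matrix average is then $1$, and each line of \eqref{D} equals $b(z,w)$. (In case (H) it is the principal value mean of $(t-s)/(t+s)$ for independent Gaussians $s,t$, which is the regression coefficient of $t-s$ on $t+s$.) Schur's identity gives $c_N=1$. The case $N=2$ now proves \eqref{D}, and general $N$ proves \eqref{wick} for products.

\subsection{Averages of ratios}
Call $\varphi\in C_c^\infty(\Omega)$ \emph{admissible} if $\bar\partial\varphi=O(|y|^{L^2})$. Examples are functions supported off the real axis, and functions $\chi(y)\sum_{r\le L^2}\varphi_0^{(r)}(x)(iy)^r/r!$ with $\chi$ a cutoff equal to $1$ near $0$. Sums of these are uniformly dense among the continuous functions of compact support in any disc. Define
\[
\cL_\varphi f=-\frac1\pi\int\bar\partial\varphi(z)\,\frac{f(z)}{2z}\,d^2z .
\]
By Lemma \ref{bounds}(a), $\cL_\varphi$ can be interchanged with the expectations below. For $H$ holomorphic near the support of $\varphi$,
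\begin{equation}\label{res}
\cL_\varphi(H/\Phi)=\sum_\lambda\frac{\varphi(\lambda)H(\lambda)}{2\lambda\Phi'(\lambda)}.
\end{equation}

Let $X$ be a list of labelled points $z_j^{\epsilon_j}$, separated from the support of $\varphi$. Apply \eqref{res} inside $\cR(z^-,X)$, and evaluate the sum over non-real $\lambda$ by \eqref{KRc}. It converges absolutely because $\kappa$ is locally bounded. The substitution $\Phi\mapsto\beta_z\Phi$ turns $b(z,z_j)^{-\epsilon_j}$ into $b(\bar z,z_j)^{\epsilon_j}$, and $|\Phi(z)|^2/\Phi(z)=\Phi(\bar z)$. So the non-real zeros contribute
\begin{equation}\label{cpart}
\int\varphi(z)\,\kappa(z)\,\cR(\bar z^+,X)\,d^2z
\end{equation}
to $\cL_\varphi\cR(z^-,X)$. In particular, in the sense of distributions off the real axis,
\begin{equation}\label{dbar}
\bar\partial\,\frac{\cR(z^-,X)}{2z}=\pi\kappa(z)\,\cR(\bar z^+,X).
\end{equation}
Moreover, by Lemma \ref{bounds}(b),
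\begin{equation}\label{bdry}
\cR(z^-,X)\to0\quad\text{as }x\to0,\text{ locally uniformly in }y\ne0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ratio}]
Use induction on the number of labels $-$. The case of none was done above. By antisymmetry we may suppose that the first argument is $z^-$. The right side of \eqref{wick} is linear in the first row, and \eqref{dbar} applies to each entry of that row. So $\bar\partial$ of the difference of the two sides is $2\pi z\kappa(z)$ times the same difference with $z^-$ replaced by $\bar z^+$. This vanishes by induction. The difference is therefore holomorphic in $\Omega_\pm$ with finitely many points removed. By \eqref{bdry} it tends to zero along a segment of the boundary, so it vanishes identically by Schwarz reflection.
\end{proof}

\subsection{The contribution of the real axis}
We need the following description of the two point averages. Given $F(w)$, with $w$ non-real, the coordinates of $F(s)$ in an orthonormal basis of $\cV$ are, for $s>0$, independent Gaussians of variance $\beta_w(s)^2/2s$. Their means are polynomials of degree at most three divided by $s(s+w)(s+\bar w)$. Consequently
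\begin{equation}\label{rat}
\E[\Phi(s)\Phi(w)^{\pm1}]=\frac{\text{a polynomial in $s$ of degree at most }3L}{\{s(s+w)(s+\bar w)\}^L}.
\end{equation}
In case (R) there is no pole at $s=0$, because the entries are independent and the conditional mean of $\Phi(s)$ is the determinant of the conditional mean. The same reasoning applies for real $w$, with $\Phi(w)$ or $\sgn\Phi(w)$ as the second factor.

\begin{lemma}\label{axis}
Let $\varphi$ be admissible and supported in $\{x<\operatorname{Re}w\}$, and let $g(s)=\cR(s^+,w^\epsilon)$. Then
\[
\cL_\varphi\cR(z^-,w^\epsilon)=\int\varphi(z)\,\cJ_zg\ \sigma(dz).
\]
Furthermore, for real $x$ the function $S(\cdot,x)$ is rational of bounded degree, with poles only at $0$ and $-x$. In case (R) it has no pole at $0$.
\end{lemma}

\begin{proof}
In case (Q) there are no real zeros, and the formula is \eqref{cpart}.

In case (R) put $a(x)=\E[\sgn\Phi(x)\,\Phi(w)^\epsilon]$. By \eqref{res} and \eqref{KRr}, the real zeros contribute $-\int\varphi(x)\gamma(x)a(x)\,dx$. As in \cite{MS}, we find $a$ from its increments. By \eqref{KRr} again,
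\[
a(x)-a(x_0)=2\,\E\sum_{x_0<\lambda<x}\sgn\Phi'(\lambda)\,\Phi(w)^\epsilon=-2\int_{x_0}^x\gamma(s)g(s)\,ds .
\]
As $x_0\to0$, the matrix $\sqrt{2x_0}F(x_0)$ tends in law to a centred real Ginibre matrix independent of $F(w)$. So $a(x_0)\to0$, and $-\gamma(x)a(x)=\cJ_xg$, as required. For $\epsilon=+$ this says that $S(w,x)=\gamma(x)\E[\Phi(w)\sgn\Phi(x)]$, which has the stated form.

In case (H) let $f(z)=\cR(z^-,w^\epsilon)/2z$. On the half strips $0<x<\operatorname{Re}w$, $\pm y>0$, define
\[
f_\pm(z)=\mp i\pi\int_{-z}^{\bar z}W(z,s)g(s)\,ds,
\]
along the horizontal segment. By \eqref{rat}, the only possible pole of $g$ in $|\operatorname{Re}s|<\operatorname{Re}w$ is $0$. By \eqref{kappa} and \eqref{dbar}, $\bar\partial f_\pm=\bar\partial f$. Both functions tend to zero as $x\to0$, so Schwarz reflection gives $f=f_\pm$.

Deforming the path away from $s=0$ shows that $f_\pm$ extends smoothly to the real axis. Stokes' theorem then gives \eqref{cpart} plus the term $\frac i{2\pi}\int\varphi(x)(f_+(x)-f_-(x))\,dx$. Here $\frac i{2\pi}(f_+-f_-)$ is half the sum of the integrals of $W(x,s)g(s)$ from $-x$ to $x$, passing below and above the origin. The parts along the negative axis cancel, leaving $\cJ_xg$.

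Taking $\epsilon=+$, we see that $S(w,x)$ is, for $\operatorname{Re}w>x$, a linear combination of the limits of $\cR(w^+,z^-)$ as $z\to x\pm i0$. By \eqref{rat} these are limits of rational functions of $w$ of bounded degree, whose denominators converge to $(w-x)\{w(w+x)^2\}^L$. So $S(\cdot,x)$ is rational with this denominator. It is holomorphic in $\Omega$ by its definition, so there is no pole at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take distinct points of $(0,\infty)\cup\Omega_+$. About them take small closed discs $U_1,\dots,U_k$, and slightly larger circles $\Gamma_j$ bounding separated discs in $\Omega$. Let $\varphi_j$ be admissible and supported in $U_j$. We claim that
\begin{align}
\cL_{\varphi_j}\cR(w^+,z^-)&=\int\varphi_j(z)S(w,z)\,\sigma(dz),&&w\in\Omega\setminus U_j,\label{eS}\\
\cL_{\varphi_i}\cL_{\varphi_j}\cR(z^-,w^-)&=\iint\varphi_i(z)\varphi_j(w)I(z,w)\,\sigma(dz)\sigma(dw),&&i\ne j,\label{eI}
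\end{align}
where in \eqref{eI} the operators act on $z$ and $w$ respectively.

Equation \eqref{eS} is Lemma \ref{axis} when $w$ lies to the right of $U_j$. Both sides are holomorphic in $w$, so it holds throughout. By \eqref{rat} and the rationality of $S$, it also continues to a punctured neighbourhood of $w=0$.

For \eqref{eI} we may suppose, by antisymmetry, that $U_i$ misses the real axis or lies to the left of $U_j$. Then \eqref{cpart} or Lemma \ref{axis} evaluates $\cL_{\varphi_i}$ in terms of $\cJ_z\cR(\cdot^+,w^-)$, for each non-real $w\in U_j$. Apply $\cL_{\varphi_j}$ under $\cJ_z$ and use \eqref{eS}. The interchange is valid because the coefficients of the polynomial in \eqref{rat} are $O(|\operatorname{Im}w|^{-L^2})$, by Lemma \ref{bounds}(a) and interpolation at $3L+1$ fixed points.

Now take \eqref{wick} with arguments $w_1^+,z_1^-,\dots,w_k^+,z_k^-$, where $w_j\in\Gamma_j$. In each $z_j$ apply $\cL$ with the admissible function $\varphi_j(z_j)/(w_j-z_j)$, and then apply $\oint_{\Gamma_j}dw_j/2\pi i$. By \eqref{res}, the left side becomes the expectation of the contour integral of
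\[
\sum_{\lambda_1,\dots,\lambda_k}\ \prod_{j}\frac{\varphi_j(\lambda_j)(w_j+\lambda_j)\Phi(w_j)}{2\lambda_j\Phi'(\lambda_j)(w_j-\lambda_j)^2}\ \prod_{i<j}\frac{b(w_i,w_j)\,b(\lambda_i,\lambda_j)}{b(w_i,\lambda_j)\,b(\lambda_i,w_j)} .
\]
The poles at $w_j=\lambda_j$ are simple, and the result is $\E\prod_j\sum_\lambda\varphi_j(\lambda)$.

On the right side, expand the Pfaffian and use \eqref{eS} and \eqref{eI}. Since $D$ and $S$ are holomorphic in the $w_j$, Cauchy's formula sets $w_j=z_j$. We obtain the integral of \eqref{rho} against $\prod_j\varphi_j(z_j)\sigma(dz_j)$. The $k$-point correlation measure is locally finite and does not charge the diagonals, by Lemma \ref{bounds}(c). By the density of admissible functions it is given by \eqref{rho}.
\end{proof}

\section{The converse for scalar coefficients}
The sufficiency in Theorem \ref{conv} is case (H) of Theorem \ref{main} with $L=1$. For the necessity, \eqref{lap} now holds with $m(z)=(1-\zeta)\sum m_p\zeta^p$. Suppose that $\rho_{(3)}=\Pf[K(z_i,z_j)]$ almost everywhere on $U^3$, for a non-empty open $U\subset\Omega_+$ and some $2\times2$ kernel with $K(z,w)=-K(w,z)^T$. We must show that $m$ is a linear combination of $1$ and $1/z$.

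\subsection{A condition on the Gaussian exponent}
For distinct points of $\Omega$ let
\[
q(z_1,\dots,z_n)=\sum_{i,j}m(z_i)\,(C^{-1})_{ij}\,m(z_j),\qquad C=\Big[\frac1{z_i+z_j}\Big]_{i,j=1,\dots,n}.
\]
By the Kac--Rice formula, $\rho_{(3)}$ is the density of $(F(z_1),F(z_2),F(z_3))$ at the origin times a conditional Gaussian moment. So with $z_{j+3}=\bar z_j$,
\begin{equation}\label{rho3}
\rho_{(3)}(z_1,z_2,z_3)^2=r\,e^{-q(z_1,\dots,z_6)},
\end{equation}
where $r\neq0$ is a rational function of the $z_j$, $m(z_j)$ and $m'(z_j)$, $j\le6$.

Let $20$ points range over disjoint discs in $U$, and work in the field of fractions of the real-analytic functions on the product of these discs. Each of the $\binom{20}3=1140$ triples $E$ gives functions $\rho_E,r_E,q_E$ as in \eqref{rho3}. The $\rho_E$ are fixed polynomials in the $780$ entries of an antisymmetric $40\times40$ matrix. Any $781$ of them therefore satisfy a non-trivial polynomial relation with constant coefficients, almost everywhere and hence identically. The $r_E$ and $q_E$ lie in a field generated by $120$ functions. Thus the field generated by all the $q_E$ and $e^{q_E}$ has transcendence degree at most $900$ over $\mathbb C$.

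Ax's theorem \cite[Thm.~3]{Ax} states that if $n$ analytic functions are linearly independent over $\mathbb Q$ modulo constants, then they and their exponentials generate a field of transcendence degree at least $n+1$. Since $900<1140$, some non-trivial combination $\sum c_Eq_E$ is constant. Choose $E$ with $c_E\ne0$, and apply $\partial/\partial z$ in each of its three points. This kills every other term. Writing $\partial_j=\partial/\partial z_j$, we conclude that
\begin{equation}\label{third}
\partial_1\partial_2\partial_3\,q(z_1,\dots,z_6)=0
\end{equation}
on an open part of the set $z_{j+3}=\bar z_j$. By holomorphy, \eqref{third} holds for all distinct $z_1,\dots,z_6\in\Omega$.

\subsection{Solution of the condition}
Eliminating a point $a$ by a Schur complement amounts to the identities
\begin{equation}\label{step}
\frac1{z+w}-\frac{2a}{(z+a)(w+a)}=\frac{b(z,a)b(w,a)}{z+w},\qquad m(z)-\frac{2a\,m(a)}{z+a}=b(z,a)\,\tau_am(z),
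\end{equation}
where $\tau_am(z)=\{(z+a)m(z)-2a\,m(a)\}/(z-a)$. Iterating,
\[
q(z,z_2,\dots,z_6)=q(z_2,\dots,z_6)+2z\,\hat m(z)^2,\qquad\hat m=\tau_{z_2}\cdots\tau_{z_6}m=Am-\ell .
\]
Here $A(z)=\prod_{j=2}^6(z+z_j)/(z-z_j)$, and $\ell(z)$ is the linear combination of the $1/(z-z_j)$ that makes $\hat m$ holomorphic. By \eqref{third}, the function $z\,\partial_2\partial_3\hat m(z)^2$ equals a quantity $c$ independent of $z$. So $t=m(z)$ is a root of
\begin{equation}\label{quad}
t^2\,\partial_2\partial_3(A^2)-2t\,\partial_2\partial_3(A\ell)+\partial_2\partial_3(\ell^2)-c/z=0 .
\end{equation}
The coefficients are rational in $z$, and the leading one is $16z^2A^2/\{(z^2-z_2^2)(z^2-z_3^2)\}$.

Suppose that $m$ is not rational. Then it has a conjugate branch $m^*$ over $\mathbb C(z)$, which solves \eqref{quad} for every choice of the $z_j$. Choose $z_4$ where $m^*$ is analytic and differs from $m$. Since $Am^*-\ell=A(m^*-m)+\hat m$, the left side of \eqref{quad} at $t=m^*(z)$ has a double pole at $z=z_4$. This is a contradiction, so $m$ is rational.

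By \eqref{quad}, the poles of $m$ lie among $0,\infty,\pm z_j$. As the $z_j$ are arbitrary, they lie among $0,\infty$. At infinity the leading coefficient has exact order $z^{-2}$ and the other two are $O(z^{-1})$, so $m=O(z)$. At zero the leading coefficient has exact order $z^2$ and the other two are $O(1)$ and $O(z^{-1})$, so $m=O(z^{-2})$. Thus $m=c_1z+c_0+c_{-1}z^{-1}+c_{-2}z^{-2}$. Finally,
\[
\tau_az=z+2a,\qquad\tau_a1=1,\qquad\tau_az^{-1}=-z^{-1},\qquad\tau_az^{-2}=-z^{-2}-\frac2{az},
\]
and therefore
\[
z\,\partial_2\partial_3\hat m(z)^2=8z\Big(c_1+\frac{c_{-2}}{zz_2^2}\Big)\Big(c_1+\frac{c_{-2}}{zz_3^2}\Big).
\]
This is independent of $z$ only if $c_1=c_{-2}=0$. Hence $m=\mu+\nu/2z$, that is, $m_p=\mu+(-1)^p\nu$. This proves Theorem \ref{conv}.

\section{Conclusion}
The solutions of \eqref{series} with coefficients \eqref{Ap} have the correlations \eqref{rho}, with entries given by \eqref{kappa}--\eqref{SI}. In case (R) with $M=0$ these give
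\[
D(z,w)=\frac{L!\,(z-w)}{(z+w)^{L+1}},\qquad S(z,x)=\frac{(L-1)!}{\Gamma(L/2)^2}\,\frac{x^{L-1}}{(z+x)^L}.
\]
Since $dx/2x=d\zeta/(1-\zeta^2)$, we reclaim the real density $\Gamma(\frac{L+1}2)/\{\sqrt\pi\,\Gamma(\frac L2)(1-\zeta^2)\}$ of \cite{Fo}. In this case our argument also supplies the direct derivation asked for there, for all $L$ and including the mixed correlations.

For the limiting Kac polynomial with means $\mu+(-1)^p\nu$, put
\[
m_\pm(z)=\mu\pm\frac\nu{2z},\qquad\gamma_0(z)=\frac{e^{-\mu^2z-\nu^2/4z}}{2\sqrt{\pi z}},
\]
so that $\kappa(z)=-2i|\gamma_0(z)|^2$ on $\Omega_+$. By \eqref{step}, conditioning on $F(x)=0$ gives $b(\cdot,x)$ times the series with mean $m_-$. So \eqref{KRr} holds with $\gamma=e^{-\mu\nu}\gamma_0$, and with $\nu$ reversed inside the expectation on the right. Using it once in \eqref{eS} and twice in \eqref{eI}, we obtain for real $x,x'$
\begin{align*}
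D(z,w)&=\frac{z-w}{z+w}\Big(\frac1{z+w}+m_+(z)m_+(w)\Big),\\
S(z,x)&=\gamma_0(x)\Big(\frac{4x\gamma_0(x)}{z+x}+e^{-\mu\nu}m_-(z)\operatorname{erf}\big(\sqrt x\,m_-(x)\big)\Big),\\
I(x,x')&=\sgn(x'-x)\,\gamma_0(x)\gamma_0(x')\,\E[\sgn F(x)\sgn F(x')].
\end{align*}
The last average is a bivariate normal integral. For $\mu=\nu=0$ it equals $\frac2\pi\arcsin\frac{2\sqrt{xx'}}{x+x'}$, which gives the arcsine entry of \cite{Fo,MS}. The substitution $2x=e^{2t}$ shows that the stationary Gaussian process with covariance $\operatorname{sech}t$ crosses any curve $\mu e^t+\nu e^{-t}$ at the points of a Pfaffian process.

We have proved that the list of means is complete only for $L=1$. For $L\ge2$ the Kac--Rice formula contains an integral over null vectors, and the argument of Section 4 does not apply. It remains open whether the means in \eqref{Ap}, together with their images under $\zeta\mapsto-\zeta$, are then the only ones giving Pfaffian zeros.

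\end{document}
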